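\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\begin{document}

\def\ba{\begin{eqnarray}}
\def\ea{\end{eqnarray}}
\def\ex{{\rm e}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}

\title{{\bf Singular and Regular Black Hole Solutions to Symmetric Teleparallel Gravity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Schwarzschild solution of Adak and Sert has a nonmetricity that
diverges at the horizon. We show that a singularity of this kind is
forced by topology. A bifurcate Killing horizon with closed orientable
sections admits a stationary flat connection that is regular on both its
future and past parts if and only if the sections are tori. No field
equations or spatial symmetries are assumed. We obtain sharp lower
bounds, and extend the divergence of the quadratic invariants to all
static connections and to all circular connections on Kerr-Newman. After
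giving up stationarity of the connection we find regular Kerr-Newman
solutions. They cover the whole Kruskal manifold in the equivalent of
general relativity, and any compact part of it in $f(\QQ)$ gravity.
\end{abstract}

\section{\large Introduction}

In general relativity (GR) the metric fixes the connection, so a black
hole horizon is regular as soon as the metric is. Teleparallel theories
carry an independent flat connection, whose regularity is a separate
question. In symmetric teleparallel gravity (STPG) this connection is
torsion free and the field strength is the nonmetricity \cite{nes}. The
connection drops out of the field equations in the GR-equivalent model,
but it is dynamical in extensions such as $f(\QQ)$ gravity \cite{bhk}.

Adak and Sert \cite{ada} gave one STPG connection for the Schwarzschild
metric and found that $Q_{ab}\wedge{}^*Q^{ab}$ diverges at the horizon.
Similar divergences of torsion occur in metric teleparallel gravity
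\cite{obu},\cite{col}. The stationary, spherically symmetric STPG
connections have since been classified \cite{dam}. It is also known that
Kerr-Schild coordinates can be taken as the coordinates in which the
connection vanishes \cite{bah},\cite{gom}, and this choice is smooth at
the future horizon. Most recently L\'opez, Coley and van den Hoogen
\cite{lop} determined the stationary, spherically symmetric metric
teleparallel connections on Schwarzschild whose torsion invariants are
finite at the horizon. These works deal with spherical symmetry or with
particular connections, and they suggest that a good choice of connection
removes the singularity.

In this paper we treat all flat connections on all black holes with a
bifurcate horizon, including every subextremal Kerr-Newman hole. We prove
that, unless the horizon is toroidal, a stationary choice can only move
the singularity between the future and the past horizon. For static and
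for circular connections we show that it appears in the quadratic
invariants, and that no static connection diverges more slowly than that
of \cite{ada}. We then construct regular solutions whose connection
depends on time.

The closest obstructions known to us are local. An orthonormal frame
invariant under the horizon Killing field is singular at the bifurcation
surface \cite{jac}, and so is an invariant 1-form of constant nonzero
norm \cite{guo}. An invariant flat connection, in contrast, exists near
each point of that surface. The obstruction found here is global.

\section{\large Mathematical preliminaries}\label{matpre}

We use the conventions of \cite{ada}. The metric is
$g=\eta_{ab}e^a\otimes e^b$ with signature $(-,+,+,+)$, $\imath_a$ is the
interior product and $e^{ab}=e^a\wedge e^b$. A smooth connection $\nabla$
with 1-forms ${\Lambda^a}_b$ has nonmetricity, torsion and curvature
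\ba
 Q_{ab}=\Lambda_{(ab)} , \quad T^a=de^a+{\Lambda^a}_b\wedge e^b , \quad
 {R^a}_b=d{\Lambda^a}_b+{\Lambda^a}_c\wedge{\Lambda^c}_b \; .
\ea
It is {\it flat} if ${R^a}_b=0$. We write $Q_{ab}=Q_{cab}e^c$, so that
$Q_{cab}=-\frac12(\nabla_cg)_{ab}$. Let $\nabla^\omega$ be the
Levi-Civita connection, with 1-forms ${\omega^a}_b$. The difference
${L^a}_b={\Lambda^a}_b-{\omega^a}_b$ is a tensor, and $L(v)$ denotes the
endomorphism $\imath_v{L^a}_b$. If $Q_{ab}=0$ then $L$ is the contortion.
If $T^a=0$ then
\ba
 \imath_cL_{ab}=Q_{cab}+Q_{bac}-Q_{abc} \; . \label{LQ}
\ea

By a {\it bifurcate Killing horizon} we mean the following standard
situation \cite{rac}. Spacetime contains a region
$\{(U,V,y):|UV|<\delta,\ y\in B\}$, with $B$ a closed, connected,
orientable surface, on which $g$ is smooth and
\ba
 \xi=\kappa(V\partial_V-U\partial_U) , \qquad \kappa>0 , \label{xi}
\ea
is a Killing field. The constant $\kappa$ is the surface gravity. On the
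bifurcation surface $U=V=0$, which we identify with $B$, invariance under
$\xi$ forces $g=2g_{UV}dUdV+g_B$. We take $g_{UV}<0$. The exterior is
$U<0<V$. It is bounded by the future horizon $H^+=\{U=0,V>0\}$, the past
horizon $H^-=\{V=0,U<0\}$ and $B$. In the exterior we put
\ba
 U=-\rho\,\ex^{-\kappa t} , \qquad V=\rho\,\ex^{\kappa t} . \label{rhot}
\ea
A connection on the exterior is {\it regular} at $H^+$ or $H^-$ if the
components of $L$ in the coordinates $(U,V,y)$ are bounded near every
point of that horizon. This is weaker than having a continuous extension.

The main example is the Kerr-Newman metric with $m>\sqrt{a^2+q^2}$. In
Boyer-Lindquist coordinates let
$\Delta=r^2-2mr+a^2+q^2=(r-r_+)(r-r_-)$ and $dr_*=(r^2+a^2)dr/\Delta$. Then
\ba
 \kappa=\frac{r_+-r_-}{2(r_+^2+a^2)} , \quad \Omega=\frac{a}{r_+^2+a^2} ,
 \quad \rho=\ex^{\kappa r_*} , \quad y=(\theta,\varphi-\Omega t) ,
\ea
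and $\xi=\partial_t+\Omega\partial_\varphi$. The metric is analytic in
$(U,V,y)$ on the {\it Kruskal manifold} ${\cal M}=\{r>r_-\}$, and
$-UV/\Delta$ is a positive analytic function there \cite{boy}. If $r_->0$
then ${\cal M}=\RR^2\times S^2$. For Schwarzschild, with $C=2m$, we have
$-UV=(r/C-1)\ex^{r/C}$ and ${\cal M}=\{UV<1\}$.

We need three known facts.

\medskip\noindent
(A) {\it If the tangent bundle of a closed, connected, orientable surface
admits a flat connection, the surface is a torus.} For the sphere this
holds because a flat bundle over it is trivial. For higher genus it is
Milnor's theorem \cite{mil}.

\medskip\noindent
(B) {\it Let $A$ be a constant symmetric matrix whose eigenvalues have
modulus at least $\lambda$. Let ${\cal E}(t)$ be continuous, with
$\|{\cal E}(t)\|\le\lambda-\gamma$ for some $\gamma>0$. Split vectors as
$Y=Y_s+Y_u$ along the negative and positive eigenspaces $E_s$, $E_u$ of
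$A$. Then the initial values of the solutions of $\dot Y=(A+{\cal E})Y$
that are bounded for $t\ge0$ form a space $W$ of dimension $\dim E_s$,
and $|Y_u|<|Y_s|$ for nonzero $Y\in W$.}

This is the Lyapunov criterion for an exponential dichotomy \cite{cop}.
We recall the proof because the constant matters. The function
$\Phi=|Y_u|^2-|Y_s|^2$ obeys $\dot\Phi\ge2\gamma|Y|^2\ge2\gamma\Phi$. So a
nonzero solution with $\Phi\ge0$ at some time is unbounded. This gives
the inequality, and $\dim W\le\dim E_s$. For each integer $n$, the
solutions with $Y(n)\in E_s$ form a space of dimension $\dim E_s$ on
which $\Phi\le0$ for $t\le n$. A limit point of these spaces in the
Grassmannian consists of solutions with $\Phi\le0$ for all $t$. They
satisfy $2\gamma\int_0^\infty|Y|^2dt\le-\Phi(0)$. Since
$d|Y|^2/dt\le{\rm const}\,|Y|^2$, they are bounded.

\medskip\noindent
(C) {\it Let $K\subset\RR^3$ be compact. Let
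${\cal F}(\tau,x,{\bf u},{\bf v})$ be continuous, holomorphic in
$(x,{\bf u},{\bf v})$ and bounded by $M_0$, for real $\tau$, for $x$ in a
fixed complex neighbourhood of $K$, and for $({\bf u},{\bf v})$ in the
unit polydisc. Then the system
$\partial_\tau{\bf u}={\cal F}(\tau,x,{\bf u},\partial_x{\bf u})$,
${\bf u}(0,x)=0$, has a unique solution for $|\tau|<\tau_0$ that is $C^1$
in $\tau$ and holomorphic in $x$ near $K$. The number $\tau_0>0$ depends
only on $M_0$, the neighbourhood and the size of the system.} This is the
Cauchy-Kowalewski theorem in the form of Nirenberg and Nishida
\cite{nir}.

\section{\large Symmetric teleparallel gravity}\label{model}

The constraints of STPG are ${R^a}_b=0$ and $T^a=0$. They hold exactly
when there are local {\it affine coordinates} $X^a$ in which the
connection coefficients vanish. In any other coordinates
\ba
 \Gamma^\alpha_{\mu\nu}=\frac{\partial x^\alpha}{\partial X^a}\,
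 \partial_\mu\partial_\nu X^a \; . \label{affine}
\ea
Every local diffeomorphism $X$ into $\RR^4$ defines an STPG connection by
(\ref{affine}). On a simply connected region every STPG connection arises
in this way, and its symmetries act on the $X^a$ by constant affine maps.

Contracting the flatness condition expresses the nonmetricity scalar
through the Riemannian scalar curvature ${\cal R}$:
\ba
 \QQ &:=& g^{\mu\nu}\left(L^\alpha_{\mu\beta}L^\beta_{\alpha\nu}
      -L^\alpha_{\alpha\beta}L^\beta_{\mu\nu}\right) \nonumber\\
 &=& {\cal R}+\frac{1}{\sqrt{-g}}\,\partial_\alpha\left[\sqrt{-g}\left(
 g^{\mu\nu}L^\alpha_{\mu\nu}-g^{\alpha\mu}L^\beta_{\beta\mu}\right)\right] .
 \label{scalar}
\ea
The Lagrangian $\QQ$ defines the GR-equivalent model. Any solution of GR
together with any STPG connection solves it. For a smooth Lagrangian
$f(\QQ)$ the metric equation is \cite{dam}
\ba
 f'G_{\mu\nu}-\frac12(f-f'\QQ)g_{\mu\nu}
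 +2f''{P^\alpha}_{\mu\nu}\partial_\alpha\QQ={\cal T}_{\mu\nu} , \label{fQ}
\ea
where ${P^\alpha}_{\mu\nu}$ is linear in the nonmetricity and
${\cal T}_{\mu\nu}$ is the energy-momentum tensor. The connection equation
holds identically when $\QQ$ is constant \cite{bah}. We normalize
$f(0)=0$ and $f'(0)=1$. Then a solution of GR together with an STPG
connection that has $\QQ=0$ solves every such theory.

The solution of \cite{ada} is the Schwarzschild metric with the isotropic
Cartesian coordinates as affine coordinates,
\ba
 X^0=t , \qquad X^i=\frac14\left(\sqrt r+\sqrt{r-C}\right)^2n^i , \label{AS}
\ea
where $n^i(y)$ is the unit vector of the point $y\in S^2$. Indeed, with
$F^2=1-C/r$ this gives $Q_{00}=F'e^1$ and $Q_{ij}=\delta_{ij}(1-F)e^1/r$,
as in \cite{ada}. Defining $I_1$ by
$Q_{ab}\wedge{}^*Q^{ab}=I_1{}^*1$, one has
\ba
 I_1=\frac{C^2}{4r^3(r-C)}+\frac{3(1-F)^2}{r^2} \; . \label{ASinv}
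\ea
We now ask how much of this behaviour depends on the choice (\ref{AS}).
No field equation is used in Sections \ref{bound}--\ref{static}.

\subsection{A lower bound near any horizon}\label{bound}

Consider a bifurcate Killing horizon and a flat connection on its
exterior. Torsion is allowed and no symmetry of the connection is
assumed.

For small $\rho$ the field $\xi$ is timelike, and its norm
$N=\sqrt{-g(\xi,\xi)}$ lies between two positive multiples of $\rho$. Let
$u$ be the 1-form dual to $\xi/N$. We measure tensors with the positive
metric $h=g+2u\otimes u$, that is, in the rest frame of the observers who
follow $\xi$. We write $|\cdot|$ for the tensor norm and $\|\cdot\|$ for
the operator norm. Let $S_\rho$ be the copy of $B$ at $t=0$ and given
$\rho$. Let ${\cal C}_\rho$ be the cylinder that it sweeps out for
$t\ge0$.

The metric $h$ is invariant under the flow of $\xi$. On $t=0$ we have
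$\xi=\kappa\rho(\partial_U+\partial_V)$, so there $h$ extends smoothly to
$\rho=0$. At $\rho=0$ it makes $\partial_V$, $TB$ and $\partial_U$
mutually orthogonal. Let $E_0$ be the plane tangent to the copies of $B$.
Let $E_+$ be its $h$-orthogonal complement in $E_0\oplus\RR\partial_V$,
and let $E_-$ be the line orthogonal to both. The orthogonal projectors
$\Pi_0$, $\Pi_\pm$ are invariant under the flow. By (\ref{xi}) the
endomorphism $\nabla^\omega\xi:Z\mapsto\nabla^\omega_Z\xi$ equals
$\kappa(\Pi_+-\Pi_-)$ at $\rho=0$. By smoothness and invariance,
\ba
 \|\nabla^\omega\xi-\kappa(\Pi_+-\Pi_-)\|\le c\rho \label{boost}
\ea
for all $t$ and all small $\rho$, where $c$ depends only on the metric.

Fix such a $\rho$. Suppose that $|L|$ is bounded on ${\cal C}_\rho$ and
that
\ba
 \sup_{{\cal C}_\rho}\|L(\xi)\|<\frac{\kappa}{2}-c\rho \; . \label{small}
\ea
A vector $Z$ that is parallel along an orbit of $\xi$ satisfies
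$[\xi,Z]+\nabla^\omega_Z\xi+L(\xi)Z=0$. In an $h$-orthonormal frame carried
by the flow this reads
\ba
 \dot Z=\left[-\kappa(\Pi_+-\Pi_-)+{\cal E}(t)\right]Z , \qquad
 \sup_{t\ge0}\|{\cal E}(t)\|<\frac{\kappa}{2} \; .
\ea
At each point of $S_\rho$ we define two subspaces $W_1\subset W_3$ of the
tangent space of spacetime by the growth of $Z$ as $t\to\infty$:
\ba
 W_1=\{Z(0):|Z|=O(\ex^{-\kappa t/2})\} , \quad
 W_3=\{Z(0):|Z|=O(\ex^{\kappa t/2})\} .
\ea

We apply (B) twice with $\lambda=\kappa/2$. For $Y=\ex^{-\kappa t/2}Z$ the
matrix $A$ has eigenvalues $(-3,-1,1)\kappa/2$ on $(E_+,E_0,E_-)$. Hence
$W_3$ projects isomorphically onto $E_+\oplus E_0$. For
$Y=\ex^{\kappa t/2}Z$ the eigenvalues are $(-1,1,3)\kappa/2$. Hence $W_1$
is a line with nonzero $E_+$ component, and its projection is a
complement of $E_0$ in $E_+\oplus E_0$. The projection therefore induces
an isomorphism
\ba
 W_3/W_1\cong E_0=TS_\rho \; . \label{iso}
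\ea

Next take a path in $S_\rho$ and move it with the flow. Along the moved
paths, in frames carried by the flow, the Levi-Civita coefficients do not
depend on $t$ and $L$ is bounded. By Gronwall's inequality, parallel
transport along these paths and its inverse are bounded uniformly in $t$.
Since $\nabla$ is flat, this transport commutes with transport along the
orbits. So transport within $S_\rho$ preserves growth rates, and $W_1$ and
$W_3$ are parallel, hence smooth, subbundles over $S_\rho$. Their quotient
inherits a flat connection. By (\ref{iso}) and (A), $B$ is a torus.

Thus (\ref{small}) is impossible for any other $B$. In STPG, equation
(\ref{LQ}) gives $\|L(\xi)\|\le N|L|\le3N|Q|$, where $|Q|$ is the norm of
$Q_{cab}$. The resulting lower bound on $\sup N|Q|$ holds trivially if $L$
is unbounded on ${\cal C}_\rho$.

To see that $\kappa/2$ cannot be increased, let $B=S^2$ and take the affine
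coordinates $X^0=\sqrt{-U}$, $X^i=\sqrt V\,n^i$. In them
$\xi=\frac\kappa2(X^i\partial_i-X^0\partial_0)$ is linear, so the
connection is invariant under $\xi$ and $L$ is bounded on each cylinder.
Moreover
\ba
 L(\xi)=\nabla\xi-\nabla^\omega\xi
 =\frac\kappa2(-\Pi_++\Pi_0+\Pi_-)+O(\rho) ,
\ea
which has norm $\kappa/2+O(\rho)$. We have proved the following.

\begin{result}\label{r1}
Suppose that $B$ is not a torus and that $\rho$ is small. Every flat
connection with $|L|$ bounded on ${\cal C}_\rho$ satisfies
\ba
 \sup_{{\cal C}_\rho}\|L(\xi)\|\ge\frac\kappa2-c\rho \; . \label{main}
\ea
The constant $\kappa/2$ is optimal on every horizon with $B=S^2$, even
among STPG connections. Every STPG connection, with no further
assumption, satisfies
$\sup_{{\cal C}_\rho}N|Q|\ge\frac13(\frac\kappa2-c\rho)$.
\end{result}

\subsection{Stationary solutions}\label{stationary}

We call a connection {\it stationary} if it is invariant under the flow of
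$k=\xi-\zeta$. Here $\zeta$ is a vector field on $B$, possibly zero, that
is a Killing field of $g$. For Kerr-Newman we may take
$\zeta=\Omega\partial_\varphi$ and $k=\partial_t$, so the connection need
not be axisymmetric.

Let $\nabla$ be flat and stationary, and let $B$ not be a torus. The flow
of $k$ preserves $L$ and $h$ and sweeps $S_\rho$ over ${\cal C}_\rho$. So
the supremum of $|L|$ on ${\cal C}_\rho$ equals its maximum on $S_\rho$.
By (\ref{main}) this maximum is at least a positive multiple of $1/\rho$.

We carry this bound to the horizons by the usual boost scaling of
invariant tensors (compare \cite{rac}). Lower all indices of $L$ and write
$L=\sum_{j=-3}^3L^{(j)}$, where $j$ is the number of factors $dV$ minus the
number of factors $dU$. Let $\ell_j(U,V)$ be the maximum over $y$ of the
norm of $L^{(j)}$ in the metric $dU^2+dV^2+g_B$, and let
$\ell=\sum_j\ell_j$. On $t=0$ this metric is uniformly equivalent to $h$,
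so $\ell(-\rho,\rho)\ge c'/\rho$ with $c'>0$. Since $\zeta$ preserves $g_B$,
stationarity gives
$\ell_j(U,V)=\ex^{j\kappa t}\ell_j(\ex^{-\kappa t}U,\ex^{\kappa t}V)$. In
particular
\ba
 \ell_j(-\rho,\rho)=\rho^{-j}\,\ell_j(-\rho^2,1)=\rho^{j}\,\ell_j(-1,\rho^2) .
\ea
We use the first form for $j\le0$ and the second for $j>0$. For small
$\rho$ this yields
\ba
 \ell(-\rho^2,1)+\ell(-1,\rho^2)\ge\frac{c'}{\rho} \; . \label{two}
\ea
As $\rho\to0$ the two terms are evaluated on surfaces that approach the
compact sections $V=1$ of $H^+$ and $U=-1$ of $H^-$. Hence $\nabla$ is
singular on at least one of the two horizons.

If $B$ is a torus with angles $y^1,y^2$, take $(U,V,y^1,y^2)$ as local
affine coordinates. The field $\xi$ is linear in them, so they define a
stationary STPG connection that is smooth on all of $|UV|<\delta$. This
completes the proof of our main statement.

\begin{result}\label{r2}
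A bifurcate Killing horizon admits a stationary flat connection that is
regular at both $H^+$ and $H^-$ if and only if $B$ is a torus. In
particular, on every subextremal Kerr-Newman exterior, the nonmetricity
of every stationary STPG connection is unbounded at $H^+$ or at $H^-$. So
is the torsion of every stationary flat metric connection.
\end{result}

For Kerr-Newman, (\ref{two}) gives growth at least like $(r-r_+)^{-1/2}$.
If the connection is also invariant under an isometry that exchanges $H^+$
and $H^-$, it is singular at both.

Scalar invariants can miss this singularity. The ingoing Kerr-Schild
connection is smooth at $H^+$. Its polynomial invariants are constant
along the flow, so they are bounded near $H^-$ as well. Yet by Result
\ref{r2} the connection is singular there. In the next two subsections we
show that a time reflection symmetry makes the singularity visible in the
quadratic invariants.

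\subsection{Static solutions}\label{static}

Let $g=-N^2dt^2+g_{ij}dx^idx^j$ be any static metric. We call an STPG
connection {\it static} if it is invariant under time translations and
under $t\to-t$. The connection (\ref{AS}) is an example. All components of
$\Gamma$ and $Q$ with an odd number of time indices then vanish. Hence
$I_1=Q_{cab}Q^{cab}$ is the sum of the squares of the orthonormal
components.

Define the spatial 1-form $b=\Gamma^t_{it}dx^i$. From
$(\nabla_ig)_{tt}=-\partial_iN^2+2b_iN^2$ we get
\ba
 Q_{00}=d\ln N-b \; . \label{Q00}
\ea
Since $\Gamma^t_{ij}=0$, the $\Gamma^k_{ij}$ form a flat connection on the
slice $t=0$. The flatness condition $[\nabla_i,\nabla_t]\partial_j=0$ reads
\ba
 \partial_ib_j-\Gamma^k_{ij}b_k=-b_ib_j \; .
\ea
So along any curve in the slice $b$ is a multiple of a parallel covector,
and $\ker b$ is a parallel plane field wherever $b\ne0$.

Let $S$ be a closed, connected, orientable level surface of $N$ in the
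slice, with $dN\neq0$ on it. Let $\nu$ be its unit normal in the direction
of increasing $N$. If $b(\nu)>0$ on all of $S$, then projection along $\nu$
identifies the flat bundle $\ker b$ with $TS$, and $S$ is a torus by (A).
Otherwise $b(\nu)\le0$ at some point, and there (\ref{Q00}) gives
$Q_{00}(\nu)\ge|dN|/N$.

\begin{result}\label{r3}
For every static STPG connection, each such surface $S$ that is not a
torus contains a point where $I_1\ge|dN|^2/N^2$, the squared acceleration
of a static observer. For the Schwarzschild metric this means that, for
every $r>C$,
\ba
 \max_{\theta,\varphi}\,I_1\ge\frac{C^2}{4r^3(r-C)} \; . \label{sharp}
\ea
\end{result}

The right side of (\ref{sharp}) is exactly the divergent term of
(\ref{ASinv}). So the bound is sharp up to a bounded term. The solution of
Adak and Sert has the smallest possible divergence among all static
connections, spherically symmetric or not.

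\subsection{Rotating solutions}\label{rotating}

We call an STPG connection on the Kerr-Newman exterior {\it circular} if
it is invariant under $\partial_t$, $\partial_\varphi$ and the reflection
$(t,\varphi)\to(-t,-\varphi)$. Now $I_1$ is no longer a sum of squares, and
we need three more quadratic invariants. With $\Xi_a=Q_{ab}\wedge e^b$ and
$\Xi=\imath^a\Xi_a$ we set
\ba
 \Xi_a\wedge{}^*\Xi^a=I_2{}^*1 , \qquad \Xi_a\wedge\Xi^a=I_3{}^*1 , \qquad
 \Xi\wedge{}^*\Xi=I_4{}^*1 \; .
\ea
We work on the two half-axes $\theta=0$ and $\theta=\pi$, at $t=0$. There we
take $e^0=Fdt$ and $e^1=dr/F$, where $F^2=\Delta/(r^2+a^2)$. We take $e^2$
and $e^3$ along the transverse coordinates $\sin\theta\cos\varphi$ and
$\sin\theta\sin\varphi$. The derivative $F'$ has the sign of
$mr^2-q^2r-ma^2$, which is positive for $r\ge r_+$.

We first bound $Q_{100}$. The exterior is simply connected, so the affine
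coordinates are defined on all of it. Normalize them by $X^a=0$ and
$dX^a=e^a$ at one point of the northern half-axis. The rotations and the
reflection fix this point. They therefore act linearly, as rotations of
$(X^2,X^3)$ and as ${\rm diag}(-1,1,1,-1)$.

It follows that $X^0=X^2=X^3=0$ on both half-axes. There the Jacobian
matrix is block diagonal, with blocks $\partial_tX^0$, $\partial_rX^1$ and a
transverse $2\times2$ block. The last block commutes with rotations, so
its determinant is positive. The map $X$ is a local diffeomorphism of a
connected oriented manifold, while the transverse coordinates orient the
sphere oppositely at its two poles. Hence $\partial_rX^1/\partial_tX^0$ is
positive on the northern half-axis and negative on the southern one.

Since $\partial_t$ is a symmetry, $\partial_tX^0$ is an affine function of
the $X^a$. On both half-axes it equals $c_0+c_1X^1$, with the same
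constants. By (\ref{affine}),
\ba
 \Gamma^t_{rt}=\frac{\partial_r\partial_tX^0}{\partial_tX^0}
 =c_1\frac{\partial_rX^1}{\partial_tX^0} \; .
\ea
So $\Gamma^t_{rt}\le0$ along the whole of at least one half-axis, and there
\ba
 Q_{100}=F'-F\,\Gamma^t_{rt}\ge F'>0 \; . \label{axis}
\ea

We now pass to the invariants. Up to the symmetry of the last two
indices, the components allowed on the axis by the rotations and the
reflection are
\ba
 Q_{100} , \quad Q_{001} , \quad Q_{111} , \quad Q_{122}=Q_{133} , \quad
 Q_{221}=Q_{331} , \quad Q_{230}=-Q_{320}=:\sigma . \nonumber
\ea
Only the last of these contributes negatively to $I_1$, so
\ba
 I_1\ge Q_{100}^2-4\sigma^2 . \label{I1}
\ea
With $\alpha=Q_{100}-Q_{001}$ and $\beta=Q_{122}-Q_{221}$ we find $\Xi_1=0$
and
\ba
 \Xi_0=\alpha e^{10}+2\sigma e^{23} , \quad
 \Xi_2=\beta e^{12}-\sigma e^{30} , \quad
 \Xi_3=\beta e^{13}+\sigma e^{20} .
\ea
Therefore $I_2=\alpha^2+2\beta^2-6\sigma^2$,
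$I_3=\pm4\sigma(\alpha+\beta)$ and $I_4=(\alpha-2\beta)^2$, where the sign
is the orientation of the co-frame. These combine to
\ba
 3I_2-I_4+3iI_3=2(\alpha+\beta\pm3i\sigma)^2 ,
\ea
whose modulus is at least $18\sigma^2$. Together with (\ref{axis}) and
(\ref{I1}) this gives the rotating version of (\ref{sharp}).

\begin{result}\label{r4}
For every circular STPG connection on a subextremal Kerr-Newman exterior,
\ba
 I_1+\frac29\left|3I_2-I_4+3iI_3\right|\ge F'^2
\ea
along at least one half-axis. Since $F'^2=\frac{\kappa}{2(r-r_+)}+O(1)$,
at least one of the four quadratic invariants is unbounded at the horizon.
\end{result}

\subsection{Regular solutions to the GR-equivalent model}\label{regular}

By Result \ref{r2} a regular connection on ${\cal M}$ must depend on time.
We obtain one by a standard device, which is to compress the manifold into
the region where a connection is already given. For $\epsilon>0$ put
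\ba
 \hat U=\frac12\left(U-\sqrt{U^2+\epsilon^2}\right) , \qquad
 \hat V=\frac12\left(V+\sqrt{V^2+\epsilon^2}\right) .
\ea
These are analytic diffeomorphisms of the real line onto the negative and
the positive half-line. So $\Psi_\epsilon(U,V,y)=(\hat U,\hat V,y)$ embeds
${\cal M}$ in its own exterior. If $\nabla$ is any STPG connection on the
exterior, then $\Psi_\epsilon^*\nabla$ is an STPG connection on all of
${\cal M}$. We pair it with the unchanged metric $g$. On the exterior
$\Psi_\epsilon$ tends to the identity as $\epsilon\to0$, with all
derivatives and uniformly on compact sets.

\begin{result}\label{r5}
Every solution of the GR-equivalent model on a subextremal Kerr-Newman
exterior is a limit, in this sense, of solutions that are smooth on the
whole Kruskal manifold.
\end{result}

For the connection (\ref{AS}) the new affine coordinates are
\ba
 X^0=C\ln\left(-\frac{\hat V}{\hat U}\right) , \qquad
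 X^i=\frac14\left(\sqrt{\hat r}+\sqrt{\hat r-C}\right)^2n^i , \label{new}
\ea
where $\hat r>C$ is defined by $(\hat r/C-1)\ex^{\hat r/C}=-\hat U\hat V$.
This solution is spherically symmetric and invariant under $t\to-t$. Its
nonmetricity, and hence every polynomial invariant, is analytic for all
$r>0$, on both horizons and on the bifurcation sphere. The solution of
\cite{ada} is its singular limit $\epsilon\to0$.

\subsection{Regular solutions to $f(\QQ)$ gravity}\label{fQsol}

For nonlinear $f$ the connection is constrained by the field equations,
and we look for one with $\QQ=0$. We first identify ${\cal M}$ analytically
with $\RR\times(\RR^3\setminus\{0\})$. Put $z=V-U$ and $x^i=\ex^zn^i$. Put
$s=U+V$ if $r_->0$, and define $s$ by $U+V=\sqrt{4+z^2}\,\tanh s$ for
Schwarzschild. A given compact subset of ${\cal M}$ then lies in the
interior of a set $[-S,S]\times K$, with $K$ a closed spherical shell.

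In the exterior $dz=\kappa[(V+U)dt+(V-U)dr_*]$, and the inverse
Kerr-Newman metric gives
\ba
 g^{-1}(dz,dz)=\frac{\kappa^2}{r^2+a^2\cos^2\theta}
 \left[-\frac{4UV}{\Delta}(r^2+a^2)^2+(U+V)^2a^2\sin^2\theta\right] .
\ea
By analyticity this holds on all of ${\cal M}$, and it is positive. Let
$\phi(x)=\ex^{\lambda z}$. For large $\lambda$ the function
\ba
 \mu:=\sqrt{-g}\,g^{ij}\partial_i\partial_j\phi
 =\sqrt{-g}\,\phi\left[\lambda^2g^{-1}(dz,dz)
 +\lambda g^{ij}\partial_i\partial_jz\right]
\ea
is therefore positive on $[-S,S]\times K$. We fix such a $\lambda$.

Our ansatz for the affine coordinates is
\ba
 X^0=\varepsilon^{-2}\phi(x)+w(s,x) , \qquad X^i=x^i , \qquad
 \partial_sw>0 , \label{ansatz}
\ea
with a small constant $\varepsilon>0$. By (\ref{affine}) the only nonzero
coefficients are
$\Gamma^s_{\mu\nu}=\partial_\mu\partial_\nu X^0/\partial_sw$. The term with
$\phi$ enters only $\Gamma^s_{ij}$, so it does not enter the trace
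$\Gamma^\beta_{\beta\mu}$. The second line of (\ref{scalar}) is linear in
$L$ and gives
\ba
 \sqrt{-g}\,\QQ=\varepsilon^{-2}\,
 \partial_s\!\left(\frac{\mu}{\partial_sw}\right)+\sqrt{-g}\,\QQ[w] .
 \label{split}
\ea
Here $\QQ[w]$ is the scalar for the affine coordinates $(w,x^i)$. By the
first line of (\ref{scalar}) it is a polynomial in the ratios
$\partial_\mu\partial_\nu w/\partial_sw$, with analytic coefficients that do
not depend on $\varepsilon$.

We introduce new unknowns $p$ and $v_i$ by
\ba
 w=\int_0^s\mu\,(1+\varepsilon p)\,ds' , \qquad
 v_i=\varepsilon\,\partial_i\int_0^s\mu\,p\,ds' . \label{wp}
\ea
By (\ref{split}) we have $\QQ=0$ if
\ba
 \partial_sp=\varepsilon(1+\varepsilon p)^2\sqrt{-g}\,\QQ[w] , \qquad
 \partial_sv_i=\varepsilon\,\partial_i(\mu p) , \label{system}
\ea
and we impose $p=v_i=0$ at $s=0$. In $\QQ[w]$ we substitute
$\partial_sw=\mu(1+\varepsilon p)$, the first derivatives of this
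expression, and
$\partial_i\partial_jw=\int_0^s\partial_i\partial_j\mu\,ds'+\partial_{(i}v_{j)}$.

Choose a complex neighbourhood of $K$ on which, for real $|s|\le S$, all
coefficients are holomorphic and bounded and $\mu$ stays away from zero.
The right sides of (\ref{system}) are $\varepsilon$ times holomorphic
functions of $x$, $p$, $\partial_ip$, $\partial_iv_j$ and $\partial_sp$.
These functions are bounded uniformly for $\varepsilon\le1/4$ when the last
four arguments have modulus less than $2$. For small $\varepsilon$ the first
equation is thus a contraction in the variable $\partial_sp$ on the closed
unit disc, and can be solved for it holomorphically. With
${\bf u}=(p,v_i)$ the system becomes
\ba
 \partial_s{\bf u}=\varepsilon\,
 {\cal F}_\varepsilon(s,x,{\bf u},\partial_x{\bf u}) , \qquad
 {\bf u}(0,x)=0 ,
\ea
where ${\cal F}_\varepsilon$ is bounded independently of $\varepsilon$.

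Extend ${\cal F}_\varepsilon$ continuously as a constant in $s$ beyond
$s=\pm S$, and put $\tau=\varepsilon s$. By (C) a solution exists for
$|\tau|<\tau_0$, with $\tau_0$ independent of $\varepsilon$. For
$\varepsilon<\tau_0/S$ it covers $[-S,S]\times K$. It is real by uniqueness,
and differentiating the equation shows that it is smooth for $|s|<S$.
Define $w$ by the first formula in (\ref{wp}). The second formula then
follows from (\ref{system}), and $\partial_sw>0$ because $|p|<1$. So
(\ref{ansatz}) is a smooth STPG connection with $\QQ=0$.

\begin{result}\label{r6}
Every compact subset of a subextremal Kerr-Newman Kruskal manifold has a
neighbourhood that carries a smooth STPG connection with $\QQ=0$. With the
Kerr-Newman metric and Maxwell field, this connection solves the metric
and connection equations of every $f(\QQ)$ theory with $f(0)=0$ and
$f'(0)=1$.
\end{result}

The compact set may contain the bifurcation sphere and arbitrarily long
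pieces of both horizons. The connection is then not stationary in any
neighbourhood of that sphere. If it were, the flow would spread it to a
stationary connection regular on $H^+$ and $H^-$, contrary to Result
\ref{r2}.

\section{Discussion}

The horizon singularity found in \cite{ada} for one connection reflects a
general fact. Stationarity, flatness and regularity on both horizons are
compatible only for toroidal black holes. The reason is that the boost
generated by $\xi$ separates the directions tangent to the horizon section
from the two null normals by their growth rates. A flat connection
preserves these rates, and so it would make the tangent bundle of the
section flat. Since the argument uses no Lagrangian, it applies to all
symmetric, metric and general teleparallel theories. In particular the
connections with finite horizon invariants in \cite{bah} and \cite{lop}
cannot be extended to the Kruskal manifold.

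There are two ways to avoid the singularity on a spherical horizon. One is
to require regularity only at $H^+$, which is enough for a hole formed by
collapse. The connection may then be stationary, but it cannot share the
time reflection symmetry of the metric. The other is to let the connection
depend on time, as in (\ref{new}) and (\ref{ansatz}). In both cases one
must give up the assumption that the connection has all the symmetries of
the metric. Matter coupled only to the metric does not notice the
difference in the GR-equivalent model, but it matters whenever the
connection is dynamical or couples to matter.

Two questions remain open. Extremal horizons are not covered by Results
\ref{r1} and \ref{r2}, since the separation of growth rates needs
$\kappa>0$. Also, the connection of Result \ref{r6} depends on the chosen
compact set. We have not shown that a nonlinear $f(\QQ)$ theory has a
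single regular, asymptotically flat solution on the entire Kruskal
manifold.

\end{document}
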